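\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}

\begin{document}
\title[Clark's generalization of Hagopian's theorem]{A short proof of Clark's generalization of Hagopian's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54F15, 37B45; Secondary 54H11}
\keywords{homogeneous continuum, solenoid, equicontinuity, topological group}

\begin{abstract}
Clark proved that a homogeneous continuum which is a bundle with totally
disconnected fibers over a torus of countable dimension is homeomorphic to a
compact abelian group. We give a short proof which treats all dimensions at
once and needs neither the Effros theorem nor estimates in bundle charts.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{continuum} we mean a nonempty compact connected metrizable space,
and we call a space \emph{homogeneous} when its homeomorphism group acts
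transitively on it. Let $1\leq\kappa\leq\infty$, and give $\mathbf{R}^{\kappa}$
and $\mathbf{T}^{\kappa}=(\mathbf{R}/\mathbf{Z})^{\kappa}$ the product
topology, the product being countable when $\kappa=\infty$. We give a new proof
of the main theorem of Clark \cite{C}: a homogeneous continuum $X$ which is a
fiber bundle over $\mathbf{T}^{\kappa}$ with totally disconnected fibers carries
the structure of an abelian topological group. The model for this result is
Hagopian's theorem \cite{H} that a homogeneous continuum whose nondegenerate
proper subcontinua are arcs is a solenoid, later reproved in \cite{MR} and
\cite{AHO}. Clark and Hurder \cite{CH} went on to show that every homogeneous
smooth matchbox manifold is a McCord solenoid, by a much longer argument which
rests on the Effros theorem \cite{E}.

The proof in \cite{C} refers the case $\kappa=1$ to Hagopian's theorem. For
$\kappa>1$ it lifts the translations of the torus to an action $\alpha$ of
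$\mathbf{R}^{\kappa}$ on $X$. The orbits are shown to be dense by means of
aperiodic subflows, Bebutov's flow box theorem and the Effros theorem. A second
application of the Effros theorem, with a chain of estimates in bundle charts,
gives equicontinuity. The verification of the group law is left to \cite{NS}.

We keep the lifted action, and also the idea that homeomorphisms near the
identity should force equicontinuity. The simplification comes from one
observation. If $h$ is near the identity, then the set
\[
\{\alpha_{s}h\alpha_{-s}(y)\mid s\in\mathbf{R}^{\kappa}\}
\]
is connected and has a small image in the torus, so it is itself small. This
replaces the chart estimates. The resulting inequality passes to closures, and
so one application of Baire's theorem suffices in place of the Effros theorem.
The closure of the action is then a compact group, which acts transitively
because $X$ is connected.

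The other ingredients are not new. The Baire argument is the one giving ``weak
micro-transitivity,'' the easy first step in the proofs of the Effros theorem in
\cite{An} and \cite{vM}. Deducing minimality from equicontinuity, instead of
proving it beforehand, is the order followed in \cite{CH}. The fact that a map
of compacta with totally disconnected fibers cannot send large connected sets to
very small sets is classical, as is the passage from an equicontinuous action to
a compact group (see \cite{Au}, Chapter 3). All of these are proved below in the
form needed. We do not revisit the exponent groups which form the second topic
of \cite{C}.

Throughout, $\pi:\mathbf{R}^{\kappa}\rightarrow\mathbf{T}^{\kappa}$ is the
quotient map, $d_{\kappa}$ is a translation invariant metric on
$\mathbf{T}^{\kappa}$, and $d$ is a metric on $X$. The space $C(X,X)$ of
continuous self-maps has the metric $D(f,g)=\sup_{x}d(f(x),g(x))$. It is
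separable, composition is continuous, and $D(fh,gh)=D(f,g)$ whenever $h$ is
onto. Besides the theorems of Baire and Arzel\`{a}--Ascoli, we use three
textbook facts.
\begin{enumerate}
\item[(a)] A fiber bundle projection onto a paracompact Hausdorff space is a
fibration, that is, it has the homotopy lifting property for all spaces. For a
fibration with totally disconnected fibers, two lifts of a map with path
connected domain coincide if they agree at one point (\cite{S} 2.7.14, 2.2.5,
2.2.2).
\item[(b)] The subcontinua of a compact metric space form a compact space in the
Hausdorff metric (\cite{N}, Chapter IV).
\item[(c)] A compact totally disconnected metric space has a basis of clopen
sets.
\end{enumerate}

\section{Homogeneity}

\begin{Theorem}[Clark]\label{main}
Let $X$ be a homogeneous continuum, let $1\leq\kappa\leq\infty$, and let
$p:X\rightarrow\mathbf{T}^{\kappa}$ be a fiber bundle projection whose fibers
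are totally disconnected. Then $X$, with its given topology, can be made into an
abelian topological group.
\end{Theorem}

\noindent\textbf{Proof}: By (a), the homotopy $(t,x,r)\mapsto p(x)+\pi(rt)$ on
$\mathbf{R}^{\kappa}\times X\times[0,1]$ has a lift which begins with the map
$(t,x)\mapsto x$. Write $\alpha_{t}(x)$ for its value at $r=1$. This is
continuous in $(t,x)$, we have $\alpha_{0}=\mathrm{id}$ by uniqueness of lifts,
and
\begin{equation}\label{lift}
p(\alpha_{t}(x))=p(x)+\pi(t).
\end{equation}
The maps $s\mapsto\alpha_{s}\alpha_{t}(x)$ and $s\mapsto\alpha_{s+t}(x)$ lift
the same map and agree at $s=0$, so $\alpha_{s}\alpha_{t}=\alpha_{s+t}$. Thus
$\alpha$ is an action of $\mathbf{R}^{\kappa}$ on $X$.

\medskip
\noindent\emph{Step 1. For each $\varepsilon>0$ there is a $\delta>0$ such that
every $h\in C(X,X)$ with $D(h,\mathrm{id})<\delta$ satisfies}
\begin{equation}\label{shadow}
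d(\alpha_{t}h(x),\alpha_{t}(x))\leq 2\varepsilon
\quad\text{for all }t\in\mathbf{R}^{\kappa},\ x\in X.
\end{equation}

There is an $\eta>0$ such that every connected set $C\subset X$ with
$\operatorname{diam}p(C)\leq2\eta$ has diameter less than $\varepsilon$.
Otherwise, taking closures, we would have continua $C_{n}$ with
$\operatorname{diam}C_{n}\geq\varepsilon$ and
$\operatorname{diam}p(C_{n})\rightarrow0$, and by (b) a subsequence would
converge to a nondegenerate continuum inside one fiber. Choose
$\delta\in(0,\varepsilon)$ so that $d(z,z')<\delta$ implies
$d_{\kappa}(p(z),p(z'))<\eta$.

Given $h$, $t$ and $x$, put $y=\alpha_{t}(x)$ and consider the connected set
\[
C=\{\alpha_{s}h\alpha_{-s}(y)\mid s\in\mathbf{R}^{\kappa}\}.
\]
With $z=\alpha_{-s}(y)$, equation (\ref{lift}) gives
$p(\alpha_{s}h(z))-p(y)=p(h(z))-p(z)$. Hence $p(C)$ lies within $\eta$ of
$p(y)$, and so $\operatorname{diam}C<\varepsilon$. Taking $s=t$ and $s=0$, we
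see that $C$ contains $\alpha_{t}h(x)$ and $h(y)$. Since
$d(h(y),y)<\varepsilon$, this proves (\ref{shadow}).

\medskip
\noindent\emph{Step 2. The family $\{\alpha_{t}\}$ is equicontinuous.}

Fix $x\in X$ and $\varepsilon>0$, and take $\delta$ from Step 1. We must show
that the closed set
\[
N=\{y\in X\mid d(\alpha_{t}(y),\alpha_{t}(x))\leq2\varepsilon\text{ for all }t\}
\]
is a neighborhood of $x$. By separability, the set of homeomorphisms of $X$ is a
countable union of sets $H_{n}$ of $D$-diameter less than $\delta$. By
homogeneity, the sets $X_{n}=\{h^{-1}(x)\mid h\in H_{n}\}$ cover $X$. By Baire's
theorem some $\overline{X_{n}}$ has nonempty interior, and this interior
contains a point $g^{-1}(x)$ with $g\in H_{n}$. Thus $g(\overline{X_{n}})$ is a
neighborhood of $x$. For $h\in H_{n}$ we have
$D(gh^{-1},\mathrm{id})=D(g,h)<\delta$, so $gh^{-1}(x)\in N$ by (\ref{shadow}).
Therefore $g(X_{n})\subset N$, and as $N$ is closed,
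$g(\overline{X_{n}})\subset N$.

\medskip
\noindent\emph{Step 3. The closure $K$ of $\{\alpha_{t}\}$ in $C(X,X)$ is a
compact abelian group.}

It is compact by Step 2 and the Arzel\`{a}--Ascoli theorem. By continuity of
composition it is closed under composition and commutative. If
$\alpha_{t_{n}}\rightarrow k$, then any limit point of $(\alpha_{-t_{n}})$ is an
inverse of $k$ in $K$. Inversion is continuous, since
$D(k^{-1},l^{-1})=D(k^{-1}kl,\,l^{-1}kl)=D(l,k)$.

\medskip
\noindent\emph{Step 4. The group $K$ acts simply transitively on $X$.}

Let $F=p^{-1}(0)$. By (\ref{lift}), every $K$-orbit meets $F$. Passing to limits
in (\ref{lift}) shows that for $k\in K$ the difference $p(k(x))-p(x)$ does not
depend on $x$, so $k(F)$ is either equal to $F$ or disjoint from $F$.

Let $A$ be a nonempty clopen subset of $F$. The set $KA\cap F$ is the union of
the sets $k(A)$ with $k(F)=F$, so it is open in $F$, and $B=F\setminus KA$ is
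compact. Then $KA$ and $KB$ are disjoint compact sets which cover $X$. As $X$ is
connected, $KA=X$; that is, every $K$-orbit meets $A$. Orbits are closed and $A$
was arbitrary, so by (c) every orbit contains $F$. Hence there is only one
orbit.

Fix $e\in F$. If $k,l\in K$ agree at $e$, then by commutativity they agree on
$Ke=X$. So $k\mapsto k(e)$ is a continuous bijection from the compact group $K$
onto $X$. It is therefore a homeomorphism, and it carries the group structure of
$K$ to $X$.\hfill$\square$

\medskip
In this group structure $p$ is a homomorphism, because
$p(kl(e))-p(l(e))=p(k(e))-p(e)=p(k(e))$ for $k,l\in K$.

Local triviality was used only to know that $p$ is a fibration. Theorem
\ref{main} therefore holds, with the same proof, for every fibration
$p:X\rightarrow\mathbf{T}^{\kappa}$ with totally disconnected fibers. For
$\kappa=\infty$ this is a wider class of maps. For example, the map $x\mapsto2x$
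of $\mathbf{T}^{\infty}$ is a product of covering maps and hence such a
fibration. It is not locally trivial, since every nonempty open subset of
$\mathbf{T}^{\infty}$ contains a translate of a coordinate circle, and this loop
does not lift to a loop.

\end{document}
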